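\documentclass{svjour3}
\smartqed
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Boundedness, chaos and impulsive control in the fractional order logistic map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In this paper the Caputo logistic map of order $q\in(0,1)$ and parameter $\mu$ is studied under proportional impulses applied at arbitrary moments. The known estimate of its solutions is one-sided and grows like $n^q$. It is replaced by a dichotomy: a solution either stays in an explicit interval or diverges doubly exponentially. An explicit condition excludes divergence. Without impulses, this condition locates the onset of divergence within a relative error of $1/32$, for every $q$. It is also proved that impulses $1+\gamma\le1$ applied at every step drive all solutions starting in $(0,1]$ to the equilibrium when $(1+\gamma)\mu\le2^q$. Finally, for every $q$ and every $\mu\ge\frac95(\frac{14}9)^q$ the map is shown to be chaotic in the coin-tossing sense, and sufficiently sparse impulses with $|\gamma|\le1/5$ cannot remove this chaos. No computer assistance is used.

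\vspace{3mm}
\textbf{keyword} Caputo delta fractional difference; Logistic map of fractional order; Impulsive control; Uniform boundedness; Global attractivity; Topological chaos
\end{abstract}

\section{Introduction}

One of the simplest ways to control a chaotic system is to multiply its state, from time to time, by a fixed factor. For maps of integer order the method goes back to G\"u\'emez and Mat\'ias \cite{GM}. For maps of fractional order (FO) it is harder to analyze, since every past state and every past impulse enter the present one with a slowly decaying weight.

The standard example is the logistic map of FO of Wu and Baleanu \cite{WB}. With impulses, it reads
\begin{equation}\label{model}
x_n=c_n\Big(x_0+\mu\sum_{j=0}^{n-1}k_{n-1-j}\,x_j(1-x_j)\Big),\quad n\ge1,\qquad k_j=\frac{\Gamma(j+q)}{\Gamma(q)\,j!},
\end{equation}
where $0<q<1$, $\mu>0$ and $c_n>0$. The \emph{free map}, $c_n\equiv1$, is the sum form of the Caputo delta difference equation with right-hand side $\mu x(1-x)$. The algorithm of Danca, Fe\v{c}kan and Kuznetsov \cite{DFK} takes $c_n=1+\gamma$ once every $\Delta$ steps and $c_n=1$ otherwise. Their theorem gives, for $x_0\ge0$,
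\begin{equation}\label{old}
x_n\le\max\{1,1+\gamma\}\Big(x_0+\frac{((n+1)^q+1)\mu}{4q}\Big).
\end{equation}
This estimate grows with $n$ and has no lower counterpart, so it does not imply boundedness. Chaos, its suppression, and the failure of the control for large $\Delta$ are supported in \cite{DFK} by simulations.

The linear stability of equilibria is well understood \cite{CGN}. Nonconstant periodic solutions do not exist \cite{DFP}, but equations for asymptotic cycles are available (see the review \cite{E}), as are linear stability conditions for period two \cite{BG}. In \cite{BG} the presence of chaos in fractional systems is listed as an open question. The dependence on $x_0$ is studied numerically in \cite{D}, and other stabilization schemes are tested numerically in \cite{U1,U2}. The author knows of no earlier proof that this map is chaotic, or that its solutions are bounded in the chaotic range.

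In this paper these questions are treated for all $q\in(0,1)$. The thresholds are values of the increasing function
\[
\mu_q(\lambda)=\lambda^{1-q}(1+\lambda)^q,\qquad\lambda>0.
\]
\begin{itemize}[leftmargin=0.2in,noitemsep,topsep=0pt]
\item[-] Theorems \ref{t1} and \ref{t2} replace \eqref{old} by explicit bounds independent of $n$, for arbitrary impulse moments.
\item[-] Theorem \ref{t3} shows that all solutions of the free map starting in $[0,1]$ are bounded if $\mu\le\mu_q(2-q(1-q)/4)$, and that some diverge if $\mu>\mu_q(2)$.
\item[-] Theorem \ref{t4} proves global control for $\Delta=1$, up to and including the linear stability threshold $\mu_q(1)=2^q$.
\item[-] Theorem \ref{t5} proves chaos for $\mu\ge\mu_q(9/5)$, both without impulses and for large $\Delta$.
\end{itemize}

Section 2 rewrites \eqref{model} as an ordinary quadratic map with a memory term of constant sign. Section 3 deals with boundedness, and Section 4 with control and chaos. After the Conclusion, the Appendix recalls two classical theorems and checks an elementary inequality.

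\section{The logistic map of FO as a quadratic map with memory}

For $\nu>0$, let $\lambda>0$ be the unique solution of $\mu_q(\lambda)=\nu$, and put
\[
\kappa=\nu-\lambda,\qquad h=q-\kappa .
\]
Then $-1/\lambda$ is a zero of $(1-z)^q+\nu z$, which is the characteristic function at $x=1$ of the free map with parameter $\nu$. Dividing out such a zero is a familiar step for Volterra equations. What matters here is the sign and monotonicity of the resulting kernel.

\begin{proposition}\label{p1}
The coefficients of
\[
H(z)=\frac{1+\lambda z}{(1-z)^q+\nu z}=\sum_{j\ge0}h_jz^j
\]
satisfy $1=h_0\ge h_1=h\ge h_2\ge\dots\ge0$. Moreover,
\begin{equation}\label{const}
\sum_{j\ge1}h_j=\frac{1-\kappa}{\nu}<\frac1\lambda,\qquad 0<h\le\frac{q(1-q)}{2\lambda},\qquad h\nu<\kappa<q.
\end{equation}
\end{proposition}

\begin{proof}
Write $1-(1-z)^q=\sum_{j\ge1}w_jz^j$, so that $w_1=q$, $w_2=q(1-q)/2$ and $\sum w_j=1$. By Euler's beta integral,
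\[
w_j=\int_0^1s^{j-1}d\omega,\qquad d\omega=\frac{\sin\pi q}{\pi}s^{-q}(1-s)^q\,ds .
\]
Hence $1-(1-z)^q=\int z(1-sz)^{-1}d\omega$ for $z\notin[1,\infty)$. At $z=-1/\lambda$ this gives $\kappa=\int\lambda(\lambda+s)^{-1}d\omega\in(0,q)$. Let
\[
e_j=\int_0^1\frac{s^j}{\lambda+s}\,d\omega,\qquad E(z)=\sum_{j\ge1}e_jz^j .
\]
Then $e_1=h$ and $\lambda e_j+e_{j+1}=w_{j+1}$. Therefore $0<h\le w_2/\lambda$ and
\[
(1+\lambda z)(1-E(z))=(1-z)^q+\nu z .
\]
Thus $H=1/(1-E)$ with $1-E(1)=\nu/(1+\lambda)>0$. This gives $h_j\ge0$, $h_1=h$ and the value of $\sum h_j$.

The $j$th coefficient of $(1-E(z))/(1-z)$ is $1-E(1)+\sum_{i>j}e_i$. These numbers are the moments of a positive measure on $[0,1]$, so they form a log-convex sequence. By Kaluza's theorem (Appendix), all nonconstant coefficients of $(1-z)H(z)$ are nonpositive. So $(h_j)$ is nonincreasing.

Finally, $\lambda/\nu=(1-\frac1{1+\lambda})^q\le1-\frac q{1+\lambda}$. Hence $\kappa(1+\nu)/\nu\ge q(1+\nu)/(1+\lambda)>q$, which is $\kappa>h\nu$. \qed
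\end{proof}

Now fix a reference factor $a>0$ and take $\nu=a\mu$. With $c_0=1$, define for $n\ge0$
\[
r_n=\frac{c_n}a,\qquad u_n=\frac{\nu x_n}{r_n},\qquad F_n=\nu^2x_n(1-x_n)=r_nu_n(\nu-r_nu_n).
\]
For $n<0$ put $u_n=u_0$ and $F_n=0$. For all $n\in\Z$ let
\[
v_n=u_n-\nu,\qquad N_n=-\nu v_n-F_n,\qquad \eta_n=\sum_{j\ge1}h_jN_{n-j}.
\]

\begin{proposition}\label{p2}
Every solution of \eqref{model} satisfies
\begin{equation}\label{nf}
v_{n+1}=-\lambda v_n-N_n-\eta_n .
\end{equation}
For $n\ge0$, one has $N_n=v_n^2$ if $r_n=1$, and $N_n\ge0$ if $r_n\ge1$. For $n<0$, one has $N_n=-\nu v_0$. If $N_j\ge0$ for all $j<n$, then
\begin{equation}\label{step}
\eta_n\ge0,\qquad\eta_{n+1}\le\eta_n+hN_n .
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{model} says that
\begin{equation}\label{sum}
u_n=u_0+\sum_{j=0}^{n-1}k_{n-1-j}F_j .
\end{equation}
Since $\sum k_jz^j=(1-z)^{-q}$ and $\sum w_j=1$, it follows that for all $n\in\Z$
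\begin{equation}\label{GL}
u_{n+1}=qu_n+F_n+m_n,\qquad m_n=\sum_{j\ge1}w_{j+1}u_{n-j}.
\end{equation}
Equivalently, $v_{n+1}-\sum_{j\ge1}w_jv_{n+1-j}+\nu v_n=-N_n$. All sequences are bounded in the past, so this identity can be convolved with the summable kernel $(h_j)$. The result is \eqref{nf}.

For $n\ge0$ one has $N_n=(\nu-r_nu_n)^2+\nu(r_n-1)u_n$. If $r_n\ge1$ and $u_n\ge0$, this is nonnegative. If $u_n<0$, then $v_n<0$ and $F_n<0$, so $N_n>0$. Lastly, \eqref{step} follows from $0\le h_{j+1}\le h_j$. \qed
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}[leftmargin=0.2in,noitemsep,topsep=0pt]
\item[i)] The memory $\eta_n$ need not be small. However, by \eqref{step} it has a fixed sign and can increase only slowly, because $h\le1/(8\lambda)$ for all $q$. This is why the results below do not require $q$ to be close to $1$.
\item[ii)] The version in \cite{E} with right-hand side $Kx(1-x)-x$, $K>1$, and unit step becomes the free map with $\mu=K-1$ after rescaling $x$.
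\end{itemize}
\end{remark}

\section{Boundedness of the impulsed logistic map of FO}

In this section it is assumed that
\begin{equation}\label{H}
0<a\le1,\qquad a\le c_n\le ra\quad(n\ge1),\qquad ax_0\le1 .
\end{equation}
For any $\gamma>-1$, any $\Delta$ and any real $x_0$, this holds with suitable $a$ and $r$. Under \eqref{H} all $N_n$ are nonnegative. With $p_n=\nu(1-\kappa)-\eta_n$, relations \eqref{nf} and \eqref{step} become
\begin{equation}\label{eff}
u_{n+1}=\kappa u_n+F_n+p_n,\qquad p_n\le\nu(1-\kappa),\qquad p_{n+1}\ge p_n-hN_n .
\end{equation}
Comparison with \eqref{GL} gives $p_n=m_n+hu_n$. Put
\[
U=\nu+\lambda^2/4 .
\]

\begin{theorem}\label{t1}
Under \eqref{H}, one has $u_n\le U$ for all $n$, and exactly one of the following holds.
\begin{itemize}[leftmargin=0.3in,noitemsep,topsep=0pt]
\item[i)] For all $n\ge1$,
\[
-\frac{r(1-\kappa)}{\nu}\le x_n\le r\Big(1+\frac{\lambda^2}{4\nu}\Big).
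\]
\item[ii)] For some $n$, $u_n<\kappa-1$. Then $\kappa-u_{n+j}\ge(\kappa-u_n)^{2^j}$ for all $j\ge0$, and the solution tends to $-\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
One has $u_0\le\nu$. Let $n\ge0$ and $X=r_nu_n$. If $u_n\ge0$, then
\[
\kappa u_n+F_n\le\kappa X+X(\nu-X)\le(\nu+\kappa)^2/4.
\]
If $u_n<0$, the left side is negative. So \eqref{eff} gives $u_{n+1}\le(\nu+\kappa)^2/4+\nu(1-\kappa)=U$. If $u_n\ge\kappa-1$ for all $n$, then i) follows.

Suppose that $y=\kappa-u_n>1$. Then $u_n<0$ and $F_n\le u_n(\nu-u_n)$. Now \eqref{eff} yields $\kappa-u_{n+1}\ge y^2+\lambda(y-1)\ge y^2$, and ii) follows by induction. \qed
\end{proof}

To exclude the second alternative, define
\[
\begin{gathered}
F(u)=ru(\nu-ru),\qquad N(u)=\nu(\nu-u)-F(u),\qquad C=\kappa\nu+\frac{\lambda^2}{4(1-h)},\\
P(u)=(1+\kappa)u+F(u)-C,\qquad L=P(U),\qquad B=\max\{1,\ \kappa-1+r(\nu-rL)\}.
\end{gathered}
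\]
These depend only on $q$, $a\mu$ and $r$, and not on the impulse moments.

\begin{theorem}\label{t2}
Assume \eqref{H}. Suppose that either $L\ge0$, or
\begin{equation}\label{cond}
L<0,\qquad r^2U\ge2,\qquad BL+U-C\ge h\Big(N(U)+\frac{N(L)}B\Big).
\end{equation}
Then every solution with $x_0\in[0,1]$ satisfies
\[
\frac r\nu\min\{0,L\}\le x_n\le\frac r\nu\,U\qquad\forall n\ge1 .
\]
\end{theorem}

\begin{proof}
First, a large state requires a large $p_n$:
\begin{equation}\label{pu}
p_n\ge u_n-C\qquad(n\ge1).
\end{equation}
Indeed, by \eqref{eff},
\[
u_{n+1}-p_{n+1}\le\kappa u_n+F_n+hN_n=h\nu^2+(\kappa-h\nu)u_n+(1-h)F_n .
\]
Recall that $\kappa>h\nu$. For $u_n<0$ the right side is smaller than its value at $u_n=0$. For $u_n\ge0$ it does not decrease when $u_n$ is replaced by $X=r_nu_n$ in the middle term. It then equals $\kappa\nu-\lambda(X-\nu)-(1-h)(X-\nu)^2\le C$. This proves \eqref{pu}.

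Put $Z_n=Bu_n+p_n-hN(L)/B$. It will be shown by induction that $m_n\ge0$ and
\begin{equation}\label{inv}
u_n\ge0\qquad\text{or}\qquad\big(L\le u_n<0\ \text{ and }\ Z_n\ge0\big).
\end{equation}
Both statements hold for $n\le0$. Assume \eqref{inv} up to the index $n\ge0$, and $m_j\ge0$ for $j<n$.

\emph{Step 1: $m_n\ge0$.} For $j<n$ one has $Bu_j+m_j\ge0$. This is clear if $u_j\ge0$. If $u_j<0$, then $N(L)>0$ and $Bu_j+m_j\ge Bu_j+p_j\ge Z_j\ge0$.

Let $M(z)=\sum_{j\ge1}w_{j+1}z^j$. The sequence $B,w_2,w_3,\dots$ is log-convex, because $(w_j)$ is a moment sequence and $B\ge w_1$. By Kaluza's theorem,
\[
\frac{M(z)}{B+M(z)}=1-\frac B{B+M(z)}=\sum_{i\ge1}g_iz^i,\qquad g_i\ge0,\quad\sum g_i<1 .
\]
Hence $m_n=\sum_{i\ge1}g_i(Bu_{n-i}+m_{n-i})\ge0$.

\emph{Step 2: the case $u_n\ge0>u_{n+1}$.} By \eqref{GL} and Step 1, $qu_n+F_n<0$. So $n\ge1$, since $F_0\ge0$. Also $r_nu_n>\nu$, and therefore $F_n\ge F(u_n)$. Consequently $qu_n+F(u_n)<0$, which means
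\[
u_n>u^*:=(q+r\nu)/r^2 .
\]
By \eqref{eff} and \eqref{pu}, $u_{n+1}\ge P(u_n)$. Moreover,
\begin{equation}\label{slope}
P(u_n)-L=(U-u_n)\big(r^2(U+u_n)-1-\kappa-r\nu\big)\ge(U-u_n)(r^2U-1).
\end{equation}

Suppose that $L\ge0$. If $r^2U\ge1$, then \eqref{slope} gives $P(u_n)\ge0$. If $r^2U<1$, then $r^2<1/\nu$. Using $(1-h)\nu>\lambda$, one gets
\[
r^2C\le\kappa+\lambda/4\le(1-h)(q+r\nu).
\]
So $P(u^*)=(1-h)u^*-C\ge0$, and $P(u_n)\ge0$ by concavity. In both cases $u_{n+1}\ge0$. Thus the case of this step does not occur when $L\ge0$.

Suppose now \eqref{cond}. Then \eqref{slope} gives $u_{n+1}\ge L+(U-u_n)\ge L$. The function $N$ increases on $[\nu/r,\infty)$, so $N_n\le N(u_n)\le N(U)$ and $p_{n+1}\ge u_n-C-hN(U)$. As $B\ge1$,
\[
Z_{n+1}\ge BL+U-C-hN(U)-hN(L)/B\ge0 .
\]

\emph{Step 3: the case $u_n<0$.} Here $F_n\ge F(u_n)\ge r(\nu-rL)u_n$ and $N_n\le N(L)$. By \eqref{eff},
\[
u_{n+1}-u_n\ge Bu_n+p_n\ge hN(L)/B,\qquad p_{n+1}-p_n\ge-hN(L).
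\]
Hence $u_{n+1}\ge L$ and $Z_{n+1}\ge Z_n\ge0$.

This proves \eqref{inv}, and with it the lower bound. The upper bound comes from Theorem \ref{t1}. \qed
\end{proof}

The next result shows that, for the free map, the hypothesis of Theorem \ref{t2} is nearly necessary.

\begin{theorem}\label{t3}\leavevmode
\begin{itemize}[leftmargin=0.3in,noitemsep,topsep=0pt]
\item[i)] Let $c_n=a\in(0,1]$ for all $n\ge1$, and $a\mu\le\mu_q\big(2-\frac{q(1-q)}4\big)$. Then all solutions with $x_0\in[0,1]$ are uniformly bounded. They are nonnegative if $a\mu\le\mu_q(3/2)$.
\item[ii)] Let $c_n\equiv1$ and $\mu>\mu_q(2)=2^{1-q}3^q$. Then there are $x_0<1$, arbitrarily close to $1$, whose solutions tend to $-\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
i) This is Theorem \ref{t2} with $r=1$. Its hypothesis is checked in the Appendix.

ii) The idea is to build the analogue of Poincar\'e's linearizing function at a repelling fixed point. Take $a=1$, so that $\lambda>2$ and $\sum_{j\ge0}h_j<3/2$. By \eqref{nf},
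\begin{equation}\label{poly}
v_{n+1}=-\lambda v_n-\sum_{j=0}^nh_jv_{n-j}^2+\beta_nv_0,\qquad\beta_n=\mu\sum_{j>n}h_j\in[0,1).
\end{equation}
Thus $v_n$ is a polynomial in $v_0$, which may be taken complex. Let $\Phi_n(z)$ be its value at $v_0=(-\lambda)^{-n}z$. Iterating \eqref{poly}, one finds
\begin{equation}\label{Phi}
\Phi_n(z)=\sigma_nz-\sum_{i=1}^n\sum_{j=0}^{n-i}(-\lambda)^{i-1}h_j\,\Phi_{n-i-j}\big((-\lambda)^{-i-j}z\big)^2,
\end{equation}
where $\sigma_n=1+\sum_{j=0}^{n-1}(-\lambda)^{-j-1}\beta_j$. Since $(\beta_j)$ is nonincreasing, the $\sigma_n$ lie in $[1/2,1]$ and converge.

By induction, \eqref{Phi} gives
\[
|\Phi_n(z)|\le|z|+\frac{6|z|^2}{\lambda(\lambda-1)}\le2|z|\qquad(|z|\le1/3).
\]
By \eqref{poly}, the numbers $R_n=\lambda+2\max_{0\le j\le n}|v_j|$ satisfy $R_{n+1}\le R_n^2$. Use the first estimate up to the moment $n-k$, and the second one for the last $k$ steps. This yields
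\begin{equation}\label{growth}
|\Phi_n(z)|\le(\lambda+2)^{2^k}\qquad(|z|\le\lambda^k/3,\ n\ge k).
\end{equation}

For $l\ge2$, \eqref{Phi} expresses the $l$th Taylor coefficient of $\Phi_n$ through lower coefficients of the previous polynomials. The weights have moduli $\lambda^{i-1-l(i+j)}h_j$, which are summable. By induction on $l$ and dominated convergence, every Taylor coefficient converges as $n\to\infty$. Together with \eqref{growth}, this shows that $\Phi_n$ converges locally uniformly to an entire function $\Phi$. Its order is at most $\ln2/\ln\lambda<1$, and $\Phi'(0)\ge1/2$.

Suppose that no $x_0$ in some interval $(1-\delta,1]$ gives a divergent solution. Given $z\in\R$, let $n\to\infty$ with the parity for which $(-\lambda)^{-n}z\le0$. Theorem \ref{t1} gives $\kappa-1\le\nu+\Phi(z)\le U$. So $\Phi$ is bounded on $\R$. By the Phragm\'en--Lindel\"of theorem (Appendix) it is constant, a contradiction. \qed
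\end{proof}

\begin{remark}\leavevmode
\begin{itemize}[leftmargin=0.2in,noitemsep,topsep=0pt]
\item[i)] Let $\mu_*(q)$ be the infimum of those $\mu$ for which the free map has a divergent solution with $x_0\in[0,1]$. Since $\mu_q(\lambda)/\lambda$ decreases,
\[
\Big(1-\frac{q(1-q)}8\Big)2^{1-q}3^q\le\mu_*(q)\le2^{1-q}3^q .
\]
The relative gap is at most $1/32$, and it vanishes as $q\to0$ and as $q\to1$. For $q=0.9$, Theorem \ref{t3} gives $2.85<\mu_*<2.89$.
\item[ii)] Consider the parameters $q=0.9$, $\mu=2.5$ of \cite{DFK}. Substitution in the formulas above gives the following rounded values. The last two columns are the two sides of the last inequality in \eqref{cond}.
\[
\begin{array}{cc|cccc|cc}
a&r&\lambda&U&L&B&\text{left}&\text{right}\\\hline
0.85&20/17&1.2534&2.518&-0.024&2.40&0.20&0.10\\
1&1.08&1.6229&3.158&-0.046&2.63&0.17&0.09
\end{array}
\]
So $-0.03<x_n<1.4$ for every $\gamma\in[-0.15,0.08]$, every $\Delta$ and every $x_0\in[0,1]$.
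\item[iii)] Some restriction on $\gamma$ is necessary. With the same $q$ and $\mu$, let $x_0=0.7$, $\gamma\ge0.11$, and let the first impulse act at $n=1$. Then $x_1\ge1.35975$ and, for $a=1$, $u_2<-0.126<\kappa-1$. By Theorem \ref{t1}, this solution diverges for every $\Delta$.
\end{itemize}
\end{remark}

\section{Chaos control with frequent and with sparse impulses}

Consider first impulses applied at every step, $\Delta=1$.

\begin{theorem}\label{t4}
Let $c_n=1+\gamma\in(0,1]$ for all $n\ge1$, and $(1+\gamma)\mu\le2^q$. Then $x_n\to1$ for every $x_0\in(0,1]$.
\end{theorem}

\begin{proof}
Take $a=1+\gamma$, so that $\nu\le2^q$ and $\lambda\le1$. By Theorem \ref{t3}, the solution is bounded and nonnegative. For $n\ge1$, Proposition \ref{p2} gives
\begin{equation}\label{par}
F_n=-\nu v_n-v_n^2,\qquad v_{n+1}\le-\lambda v_n-v_n^2 .
\end{equation}

Put $d_n=v_{n+1}-v_n$. By \eqref{sum}, $\sum F_nz^n=(1-z)^{q-1}\sum d_nz^n$. For $|z|<1$,
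\[
\mathrm{Re}\,(1-z)^{q-1}=\frac{\sin\pi q}\pi\int_0^1\mathrm{Re}\,\frac{s^{-q}(1-s)^{q-1}}{1-sz}\,ds\ge2^{q-1},
\]
because $\mathrm{Re}\,(1-sz)^{-1}\ge(1+s)^{-1}$. As in the frequency method for Volterra equations \cite{NS}, Parseval's identity now gives
\[
\sum_{n=0}^TF_nd_n\ge2^{q-1}\sum_{n=0}^Td_n^2\qquad\forall T\ge0 .
\]
With $V(v)=-\nu v^2/2-v^3/3$, one has for $n\ge1$
\[
F_nd_n=V(v_{n+1})-V(v_n)+\Big(\frac\nu2+\frac{2v_n+v_{n+1}}3\Big)d_n^2 .
\]
Write $v^+=\max\{v,0\}$. Since $\nu\le2^q$ and $(v_n)$ is bounded, the partial sums of
\[
\Theta_n=-(2v_n+v_{n+1})d_n^2+4(v_n^+)^3-4(v_{n+1}^+)^3
\]
are bounded above. By \eqref{par}, only three cases occur for $n\ge1$.
\begin{itemize}[leftmargin=0.2in,noitemsep,topsep=0pt]
\item[-] If $v_n,v_{n+1}\le0$, then $\Theta_n\ge|d_n|^3$.
\item[-] If $v_n=-b\le0<y=v_{n+1}$, then $y\le b-b^2$ and $\Theta_n=(b-y)(2b^2+5by+5y^2)\ge2b^4$.
\item[-] If $v_n=y>0>-b=v_{n+1}$, then $\Theta_n=(b-y)^2(b+2y)\ge|b-y|^3$.
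\end{itemize}
So $\Theta_n\ge0$, and therefore $\Theta_n\to0$. Every positive value of $v_{n+1}$ arises from the second case, so $v_n^+\to0$. The three cases then give $d_n\to0$.

By \eqref{GL} and dominated convergence, $F_n=\sum_{j\ge1}w_j(u_{n+1}-u_{n+1-j})\to0$. As $d_n\to0$, the solution converges to $0$ or to $1$. If it converged to $0$, then $F_n\ge0$ for large $n$, by nonnegativity. Since $k_n\to0$, \eqref{sum} would give $\liminf u_n\ge u_0>0$, a contradiction. \qed
\end{proof}

For $(1+\gamma)\mu>2^q$, the characteristic zero $-1/\lambda$ lies inside the unit disc and the equilibrium is linearly unstable (see also \cite{CGN}). Thus Theorem \ref{t4} covers the whole range of linear stability, and its endpoint.

The last result concerns the free map and sparse impulses. Chaos is understood in the coin-tossing sense of \cite{KS}: every sequence of two symbols is realized by a solution.

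\begin{theorem}\label{t5}
Let $\mu\ge\mu_q(9/5)$. There is an integer $\Delta_0=\Delta_0(q,\mu)$ with the following property. Suppose that $|c_n-1|\le1/5$ for all $n$, and that distinct elements of $\{0\}\cup\{n:c_n\ne1\}$ differ by at least $\Delta_0$. Then there are moments $t_1<t_2<\cdots$, with $t_k\le k\Delta_0$, such that for every sequence $s_1,s_2,\ldots\in\{0,1\}$ some $x_0\in(0,1)$ has a bounded solution with
\[
x_{t_k}>0.99\ \text{ if }s_k=0,\qquad x_{t_k}<0.7\ \text{ if }s_k=1 .
\]
This includes the free map, for which the $t_k$ form an arithmetic progression.
\end{theorem}

\begin{proof}
The proof uses nested intervals and coverings, as in \cite{LY}, but some of the covered intervals move with the memory. Take $a=1$. Then $\nu=\mu$, $\lambda\ge9/5$ and $h\le1/(8\lambda)<0.07$. At a moment without impulse,
\[
v_{n+1}=\varphi(v_n)-\eta_n,\qquad\varphi(v)=-\lambda v-v^2 .
\]
Put $\ell=\min\{\mu,\lambda+1/7\}$ and $\alpha=1-0.43/\lambda\in(0.76,1)$. One has $(1-h)\ell>\lambda$, by \eqref{const} and because $0.93/7>1/8$. Fix an integer $J$ so large that
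\[
\varepsilon:=\tfrac14\big(\tfrac23\big)^J<\min\big\{\tfrac1{300},\ \tfrac\kappa{10},\ (1-h)\ell^2-\lambda\ell\big\}.
\]

A \emph{gate} is an interval $[g_-,g_+]$ whose ends $g_-<g_+$ depend continuously on $x_0$. A compact interval $K$ of initial values \emph{crosses} the gate at the moment $n$ if $v_n\le g_-$ at some point of $K$ and $v_n\ge g_+$ at another. In that case a compact subinterval \emph{fills} the gate: on it $g_-\le v_n\le g_+$, and both ends are attained. Below, $K$ is always replaced by such a subinterval.

The \emph{waiting gate} is $G_n=[-\eta_n-\varepsilon,\varepsilon]$. Say that $K$ is in the state $S_t$ if it fills $G_{t+1}$ at the moment $t+1$ and, on $K$,
\begin{equation}\label{state}
0\le N_j\le\ell^2\quad(j\le t),\qquad\eta_{t+1}\le0.22\lambda .
\end{equation}

\emph{Step 1: waiting.} From the state $S_t$, the gates $G_n$ can be filled one after another as long as no impulse acts, and $A_n:=\eta_n+\varepsilon\le4\lambda/9$. Indeed, suppose that this holds at the moments strictly between $t$ and $n$. By Proposition \ref{p1},
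\[
\eta_n\le\eta_{t+1}+\lambda^{-1}(4\lambda/9)^2<0.42\lambda,
\]
so $A_n\le4\lambda/9\le\lambda-1$. At the two ends of $G_n$, using \eqref{step},
\[
\begin{aligned}
v_n=-A_n&\ \Longrightarrow\ v_{n+1}=(\lambda-1-A_n)A_n+\varepsilon\ge\varepsilon,\\
v_n=\varepsilon&\ \Longrightarrow\ v_{n+1}=-\lambda\varepsilon-\varepsilon^2-\eta_n\le-\varepsilon-\eta_{n+1}.
\end{aligned}
\]
Hence $K$ crosses $G_{n+1}$.

The memory fades during the wait. Since $N_n\le A_n^2\le\frac{8\lambda}9\eta_n+2\varepsilon^2$, one has $\eta_{t+k}\le\zeta_k$, where
\[
\zeta_k=\ell^2\sum_{j\ge k}h_j+\frac{2\varepsilon^2}\lambda+\frac{8\lambda}9\sum_{j=1}^{k-1}h_j\zeta_{k-j}.
\]
As $\frac{8\lambda}9\sum_{j\ge1}h_j\le\frac89$, the sequence $(\zeta_k)$ is bounded and $\limsup\zeta_k\le18\varepsilon^2/\lambda<\varepsilon/30$. So there is $k_0=k_0(q,\mu)$ such that $\eta_{t+k}\le\varepsilon/30$ at all waiting moments with $k\ge k_0$.

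\emph{Step 2: an excursion ending at a prescribed moment $t$.} Let $n_0=t-J-4$. Suppose that $K$ fills $G_{n_0}$ after a wait, that $\eta_{n_0}\le\varepsilon/30$, and that no impulse acts at $n_0,\dots,t-1$. Put $\rho_i=\varepsilon(3/2)^i$, so $\rho_J=1/4$. The interval $K$ crosses $[-\rho_0,\rho_0]\subset G_{n_0}$. If the gates $[-\rho_j,\rho_j]$ have been filled at the moments $n_0+j$ for $j\le i\le J$, then
\[
\eta_{n_0+i}\le\frac\varepsilon{30}+\frac45h\rho_i^2\le\frac{\rho_i}{20},\qquad
\varphi(-\rho_i)-\frac{\rho_i}{20}\ge\frac32\rho_i,\qquad\varphi(\rho_i)\le-\frac32\rho_i .
\]
So $K$ crosses $[-\rho_{i+1},\rho_{i+1}]$ at the next moment. In particular, it crosses $[-3/8,3/8]$ at the moment $t-3$.

Next, at the moments $t-3,t-2,t-1,t$, fill the gates
\[
\big[-\tfrac14,\tfrac38\big],\qquad\big[-\tfrac45,\tfrac14\big],\qquad\big[-\tfrac14,\alpha\big],\qquad\big[-\ell,\tfrac14\big].
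\]
This is possible because \eqref{step} gives, in turn, $\eta_{t-3},\eta_{t-2}\le0.03$, $\eta_{t-1}\le0.08$ and $\eta_t\le0.15$, while for $\lambda\ge9/5$
\[
\begin{gathered}
\varphi(-\tfrac14)-0.08>\tfrac14,\qquad\varphi(\tfrac14)<-\tfrac14,\qquad\varphi(\tfrac38)<-\tfrac45,\\
\varphi(-\tfrac45)-0.03=0.8\lambda-0.67>\alpha,\qquad\varphi(\alpha)=-\lambda+0.43-\alpha^2<-\ell .
\end{gathered}
\]

\emph{Step 3: return, with or without an impulse at $t$.} Let $c=c_t\in[4/5,6/5]$. Shrink $K$ so that $v_t$ fills $[-\ell,-\lambda/2]$ if $c\le1$, and $[-\lambda/2,1/4]$ if $c>1$. In both cases $N_t\ge0$. For $c>1$ this is Proposition \ref{p2}, and for $c\le1$ one has $N_t\ge\mu\lambda/2-\mu^2/4\ge0$.

At the end $v_t=-\lambda/2$, formula \eqref{nf} gives
\[
\begin{aligned}
v_{t+1}+\eta_t&=\tfrac14\Big(\lambda^2+\kappa^2-\big(\kappa+(c-1)(\lambda+2\kappa)\big)^2\Big)\\
&\ge\tfrac1{100}\big(24\lambda^2-14\lambda\kappa-24\kappa^2\big)>0.28,
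\end{aligned}
\]
so $v_{t+1}>\varepsilon$. At the other end,
\[
v_{t+1}+\eta_{t+1}\le-\lambda v_t-(1-h)N_t\le-\varepsilon .
\]
The last inequality is clear for $v_t=1/4$. For $v_t=-\ell$ and $c\le1$, one has $0\le cu_t\le u_t\le\mu/2$. Hence $N_t\ge\ell^2$, and the choice of $\varepsilon$ applies. Thus $K$ crosses $G_{t+1}$.

Once $G_{t+1}$ is filled, \eqref{nf} and \eqref{step} give $(1-h)N_t\le\lambda\ell+\varepsilon$, so $N_t\le\ell^2$. Adding up the excursion,
\[
\eta_{t+1}\le\frac\varepsilon{30}+\frac1{8\lambda}\Big(\frac9{80}+\frac9{64}+\frac{16}{25}+1+\big(\lambda+\tfrac17\big)^2\Big)\le0.22\lambda .
\]
So $K$ is in the state $S_t$.

Fix an even integer $D\ge k_0+J+5$. Steps 1--3 lead from $S_{t'}$ to $S_t$ whenever $t-t'\ge D$ and no impulse acts strictly between $t'$ and $t$. Put $\Delta_0=3D$.

\emph{Step 4: the start.} Begin with the interval $-\varepsilon/\kappa\le v_0\le0$, on which $x_0\in(0,1]$ and $\eta_0=(1-\kappa)|v_0|$. The bounds \eqref{state} hold with $t=-1$. Also, $v_0$ lies in $G_0$ and attains its lower end, though not its upper end.

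Apply Steps 1 and 2 with an excursion ending at $D$. In each transition, the lower end of a gate is sent to or above the upper end of the next one, and the upper end to or below the lower end. For $x_0=1$ one has $v_n=\eta_n=0$ up to the moment $D$, and this point is interior to all these gates. If at some moment both ends of a gate are reached, the construction continues as before. Otherwise the intervals can be taken of the form $[\xi_n,1]$, and they attain the lower end for even $n$ and the upper end for odd $n$. Then $v_D$ takes the values $-\ell$ and $0$. This is all that Step 3 needs, since $c_D=1$. In either case the state $S_D$ is reached.

\emph{Step 5: the schedule.} Let $t_1<t_2<\cdots$ be those multiples $jD$, $j\ge2$, which are at distance at least $D$ from every impulse. Then $t_1=2D$. As impulses are at least $3D$ apart, at least one of any three consecutive multiples qualifies. So $t_k\le3kD$.

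Given $(s_k)$, let an excursion end at each impulse and at each $t_k$ with $s_k=1$, and wait at all other moments. The nested compact intervals have a common point $x_0\in(0,1)$. Its solution stays in the gates, so it is bounded. If $s_k=1$, then $x_{t_k}\le1-\lambda/(2\mu)<0.7$, because $\mu<\lambda+1$. If $s_k=0$, then $|v_{t_k}|\le2\varepsilon$, so $x_{t_k}>0.99$. \qed
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}[leftmargin=0.2in,noitemsep,topsep=0pt]
\item[i)] Theorem \ref{t5} gives $2^k$ uniformly bounded solutions which separate pairwise by more than $1/4$ by the moment $k\Delta_0$. So the entropy, measured by separated solutions, is at least $(\ln2)/\Delta_0$. For an asymptotically periodic solution, $s_k$ eventually depends only on the residue of $t_k$ modulo the period. Hence all but countably many sequences $(s_k)$ give solutions that are not asymptotically periodic.
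\item[ii)] For every $q$ and every $\mu\in[\mu_q(9/5),\mu_q(31/16)]$, Theorems \ref{t3}--\ref{t5} apply together. All solutions of the free map starting in $[0,1]$ are bounded, and the map is chaotic. Impulses with $\Delta=1$ and $1+\gamma\le2^q/\mu$ remove the chaos. Impulses at $\Delta,2\Delta,\dots$ with $\Delta\ge\Delta_0$ and $|\gamma|\le1/5$ do not.
\item[iii)] The last statement is a rigorous counterpart of the maximal useful $\Delta$ observed in \cite{DFK}. It is topological, and it does not exclude a coexisting attracting cycle. For $q=0.9$ it applies to $\mu\ge2.68$, so it does not cover the value $\mu=2.5$ used there.
\end{itemize}
\end{remark}

\section*{Conclusion}

In this paper the impulsed logistic map of FO has been rewritten as a quadratic map with a memory term of fixed sign and slow growth. For every order $q\in(0,1)$, this form gives two-sided bounds independent of time, a narrow bracket for the onset of divergence, global control up to the linear stability threshold, and a proof of chaos which survives sparse impulses.

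The exact value of $\mu_*(q)$ remains open. So do the existence of chaos for a set of initial values of positive measure, and the stability of the cycles of higher period found numerically in \cite{DFK}.

\section*{Appendix}

\subsection*{Two classical theorems}

\emph{Kaluza's theorem} \cite{K} (see also \cite{BVV}). If $a_j>0$ for $j\ge0$ and $a_j^2\le a_{j-1}a_{j+1}$ for $j\ge1$, then all nonconstant coefficients of the power series $1/\sum_{j\ge0}a_jz^j$ are nonpositive. Moment sequences of positive measures on $(0,1]$ satisfy this hypothesis, by the Cauchy--Schwarz inequality.

\emph{Phragm\'en--Lindel\"of theorem} (see \cite{Boas}). An entire function of order less than $1$ which is bounded on $\R$ is bounded in the upper and lower half-planes, and hence constant.

\subsection*{The hypothesis of Theorem \ref{t2} for $r=1$}

Let $\lambda\le2-q(1-q)/4$. Put $\tau=\lambda^2/4<1$, $h'=h/(1-h)$ and $W=\tau(\lambda+\tau+h')$. Direct substitution gives
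\[
L=\nu-W,\qquad U-C=\nu(1-\kappa)-\tau h',\qquad N(U)=\tau^2,\qquad N(L)=W^2,
\]
and $B=\max\{1,\kappa-1+W\}$. By \eqref{const}, $h'<\kappa/\lambda$. If $\lambda\le3/2$, then $\tau(\lambda+\tau)<\lambda$ and $\tau h'<\kappa$, so $L>0$.

It remains to verify \eqref{cond} when $\lambda>3/2$ and $L<0$. Then $U>2$, $h\le1/12$ and $h'\le1/11$. The required inequality is
\begin{equation}\label{need}
BL+\nu(1-\kappa)\ge\tau h'+h\tau^2+hW^2/B .
\end{equation}

\noindent1) Let $\kappa-1+W<1$. Then $B=1$ and $\nu<W<2-\kappa$. The left side of \eqref{need} is $2\nu-W-\kappa\nu>2\lambda-2>1$. The right side is at most $1/11+5/12<1$.

\noindent2) Let $B=\kappa-1+W\ge1$. The left side of \eqref{need} equals
\[
W(\lambda+1-W)=W\Big(\frac{(2-\lambda)(2+\lambda)^3}{16}-\tau h'\Big).
\]
Since $\tau/W\le1/(\lambda+\tau)$, it is enough to show that
\begin{equation}\label{last}
\frac{(2-\lambda)(2+\lambda)^3}{16}\ge h'+\frac{h'+h}{\lambda+\tau}+\frac{hW}B .
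\end{equation}
For $1.5<\lambda\le1.9$, the left side decreases in $\lambda$ and exceeds $0.37$. Here $\lambda+\tau>2$ and $W/B\le2$, so the right side is less than $0.35$.

For $\lambda>1.9$, one has $h'\le1.071h$, $\lambda+\tau>2.8$ and $W>2.5$. So $W/B\le W/(W-1)<5/3$, and the right side of \eqref{last} is less than $3.5h$. By \eqref{const}, $2-\lambda\ge q(1-q)/4\ge\lambda h/2>0.95h$. Hence the left side exceeds $3.7\cdot0.95h>3.5h$. This proves \eqref{last}.

\end{document}
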